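# Minimax Mean Squared Error for Online Stratified Sampling given Noisy Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the integration of a function on $[0,1]^d$ from $n$ sequentially chosen noisy evaluations, when the function and the standard deviation $s$ of the noise are $\alpha$-Hölder. Carpentier and Munos (2012) showed that a proxy for the mean squared error can be brought within $O(n^{-1-\alpha/(d+3\alpha)}\sqrt{\log n})$ of the oracle variance $(\int s)^2/n$. Under a weaker noise assumption, bounded kurtosis, we prove that the minimax excess of the true mean squared error has exact order $n^{-1-\alpha/(d+\alpha)}$, for every $\alpha>0$. If the kurtosis may grow like $s^{-\gamma}$, the order is $n^{-1-\alpha/(d+(1+\gamma)\alpha)}$. The lower bounds hold for all sampling rules and all estimators. We also find the exact order for $K$ fixed strata. Finally, one algorithm attains the minimax rate for all $\alpha\le d$ at once, and for bounded kurtosis the threshold $d$ cannot be raised.

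**Keywords:** stratified sampling, Monte Carlo integration, minimax regret, adaptation to smoothness.

## 1. Introduction

We want to estimate the integral of a function $f$ on $[0,1]^d$ with $n$ queries. A query at $x$ returns $f(x)+s(x)\xi$, where $\xi$ has mean 0, variance 1 and a law that may depend on $x$. An oracle that stratifies very finely and samples proportionally to $s$ has variance $(\int s)^2/n$. We ask how much a learner who knows neither $f$ nor $s$ must pay on top of this.

On a fixed partition into $K$ strata, adaptive allocation was studied by Etoré and Jourdain (2010) and by Carpentier and Munos (2011), who introduced the algorithm MC-UCB. Our starting point is Carpentier and Munos (2012), referred to as [CM]. That paper works with the *pseudo-risk*, the variance the estimate would have if the allocation did not depend on the samples. It places the minimax excess pseudo-risk between $K^{1/3}n^{-4/3}$ and $K^{1/3}n^{-4/3}\sqrt{\log(nK)}$. For $\alpha\le1$ it tunes $K$ to get the rate $n^{-1-\alpha/(d+3\alpha)}\sqrt{\log n}$, and it asks whether $\alpha$ has to be known.

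Carpentier and Munos (2013) then chose the partition online, with the MC-UCB bound as benchmark. For the true mean squared error on a fixed partition, Carpentier, Munos and Antos (2015) obtained the distribution-free excess $\tilde O(n^{-7/6})$. Second-order rates are also known for adaptive treatment assignment (Neopane, Ramdas and Singh, 2024; Li and Simchi-Levi, 2026). The last paper has bounds that match up to logarithms, with assignment probabilities bounded away from zero. Our rates come from the opposite regime, in which the optimal sampling density nearly vanishes on part of the domain.

**Contributions.**

- We determine the minimax excess of the *true* mean squared error up to constants, for all $\alpha>0$ and over all algorithms (Theorem 1). Under the assumptions of [CM], the exponent $\alpha/(d+3\alpha)$ improves to $\alpha/(d+\alpha)$. For Lipschitz functions on $[0,1]$, the bound $n^{-5/4}\sqrt{\log n}$ becomes $n^{-3/2}$.
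- We determine the minimax excess for $K$ fixed strata (Theorem 2). For bounded samples it is $K^{1/3}n^{-4/3}$, with no logarithm.
- We find the price of not knowing $\alpha$, up to a logarithmic factor, and give ranges in which there is no price (Theorem 3).
- We transfer the improvements to the pseudo-risk on cubic strata, which is the criterion of [CM] (Corollary 1).

Section 2 gives the setting. Section 3 builds strata that follow the level sets of $s$. Section 4 describes the sampling algorithm and the lower bound. Section 5 states and discusses the minimax rates. Full proofs are in the appendices.

## 2. Setting

An environment $\nu$ assigns to each $x\in\mathcal X=[0,1]^d$ a law $\nu_x$ with mean $f(x)$ and standard deviation $s(x)$. An algorithm is any randomized rule that chooses $X_1,\dots,X_n$ sequentially, observes $Y_t\sim\nu_{X_t}$, and outputs an estimate $\hat\mu_n$. With $\mu=\int f$ and $\Sigma=\int s$, its *regret* is
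$$R_n=\mathbb E(\hat\mu_n-\mu)^2-\Sigma^2/n .$$
We write $z=(f,s)$, $\|\cdot\|$ for the maximum norm of $\mathbb R^2$, and $|S|$ for the Lebesgue measure of $S$. Fix $\gamma\in[0,4]$ and $\kappa\ge3$.

**Assumption 1.** For all $x$, $|f(x)|\le1$, $s(x)\le1$ and $\mathbb E_{\nu_x}(Y-f(x))^4\le\kappa\, s(x)^{4-\gamma}$.

The case $\gamma=0$ is bounded kurtosis. Up to scaling, it follows from the boundedness and exponential moment assumptions of [CM]. The case $\gamma=2$ contains all $[0,1]$-valued samples, and $\gamma=4$ only asks for a bounded fourth moment. We use the moment condition in the form
$$s(x)\le\sigma\le1\ \Longrightarrow\ \mathbb E_{\nu_x}(Y-f(x))^4\le\kappa\sigma^{4-\gamma}.\tag{1}$$

We consider two classes of environments satisfying Assumption 1.

- $\mathcal H(\alpha,M)$: the partial derivatives of order $\lceil\alpha\rceil-1$ of $f$ and $s$ are Hölder with exponent $\alpha-\lceil\alpha\rceil+1$ and constant $M$.
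- $\mathcal S_K$: the law $\nu_x$ is constant on each of $K$ given strata of equal measure. This is the usual $K$-armed problem.

One condition covers both. Let $(\mathcal P_l)_{l\ge0}$ be partitions with $\mathcal P_0=\{\mathcal X\}$, each cell of $\mathcal P_l$ being the union of at most two cells of $\mathcal P_{l+1}$. Let $\Pi$ be the space of polynomials of degree at most $k$, and $D=\dim\Pi$. Let $V_l$ be the space of pairs of functions that agree with elements of $\Pi$ on each cell of $\mathcal P_l$.

**Assumption 2.** There are $K\ge1$ and $u\ge0$ such that, whenever $0<\rho\le1$ and $2^l\ge K\rho^{-u}$, some $\zeta\in V_l$ satisfies $\sup_x\|z(x)-\zeta(x)\|\le\rho$.

For $\mathcal H(\alpha,M)$, halve the coordinates in turn and take $k\ge\lceil\alpha\rceil-1$. Taylor's formula gives Assumption 2 with $u=d/\alpha$ and $K=K(d,\alpha,M)$. For $\mathcal S_K$, repeatedly halve the list of strata and take $k=u=0$. We set
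$$\beta=\gamma+u,\qquad \eta_*=(K/n)^{1/(1+\beta)},\qquad \sigma_j=2^{-j}.$$
Constants $c,C$ may depend on $\gamma,\kappa,D,u$. In statements about Hölder classes they may also depend on $d$ and on the parameters of the classes. They never depend on $n$ or on the number of strata of $\mathcal S_K$.

## 3. The quality of a stratification by noise level

**Definition 1.** A *frame* of depth $J$ is a partition $\Omega_0,\dots,\Omega_J$ of $\mathcal X$ together with a bounded function $\bar g$. Its *floor* is $\eta=2^{-J}$. A point $x\in\Omega_j$ is *good* if $|f(x)-\bar g(x)|\le\sigma_j$, $s(x)\le\sigma_j$ and, when $j<J$, $s(x)\ge\sigma_j/4$. Otherwise it is *bad*. The *defect* of the frame is $\Delta=\sum_j\Delta_j$, where
$$\Delta_j=\int_{\{x\in\Omega_j\text{ bad}\}}\frac{\sigma_j^2+s^2+(f-\bar g)^2}{\sigma_j}.$$

The trivial frame, with $J=0$ and $\bar g=0$, has no defect. To build deeper frames we use two standard tools. Put $\varepsilon=1/(160D)$.

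**Lemma 1 (point estimates).** Let $0<\sigma\le1$ and $0<\delta\le1/2$. From at most $C\sigma^{-\gamma}\log(1/\delta)$ queries at $x$ one can compute $\tilde z(x)$ such that, if $s(x)\le\sigma$, then $\|\tilde z(x)-z(x)\|\le\varepsilon\sigma$ with probability at least $1-\delta$. For $\gamma=0$ the procedure does not depend on $\sigma$.

*Proof.* A sample $Y$ has variance at most $\sigma^2$. For two independent samples, $(Y-Y')^2/2$ has mean $s(x)^2$ and, by (1), second moment at most $2\kappa\sigma^{4-\gamma}$. Medians of $C\log(1/\delta)$ means, over blocks of size $C\sigma^{-\gamma}$, therefore estimate $f(x)$ within $\varepsilon\sigma$ and $s(x)^2$ within $\varepsilon^2\sigma^2$. Take the square root of the second estimate. ∎

**Lemma 2 (nodes).** For every nonempty $S\subset\mathcal X$ there are at most $D$ nodes $x_a\in S$ and polynomials $L_a\in\Pi$ such that, on $S$, $|L_a|\le2$ and $P=\sum_aP(x_a)L_a$ for all $P\in\Pi$.

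*Proof.* This is a barycentric spanner (Awerbuch and Kleinberg, 2008). Take a basis $(P_a)$ of the restrictions of $\Pi$ to $S$. Choose nodes at which $|\det(P_a(x_b))|$ is at least half its supremum, and apply Cramer's rule. ∎

> **Trial of depth $J$.** Set $\eta=2^{-J}$, $A_0=\mathcal X$ and $g_0=0$. Perform the following for $j=0,\dots,J-1$.
>
> Put $m=J-j$ and $\delta_j=32^{-m}/(4D)$. Let $N_j=2^{l_j}$ be the largest power of two not exceeding $n\eta\sigma_j^\gamma/m^3$. All point estimates use fresh queries and the parameters $(\sigma_j,\delta_j)$.
>
> 1. *Fit.* For each cell $Q\in\mathcal P_{l_j}$ that meets $A_j$, compute point estimates at the nodes of $Q\cap A_j$. On $Q\cap A_j$, set $\hat z_j=(\hat f_j,\hat s_j)=\sum_a\tilde z(x_a)L_a$.
> 2. *Check.* Draw $N_j$ uniform points of $\mathcal X$. At each one that lies in $A_j$, compute a point estimate, and raise a flag if $\|\tilde z-\hat z_j\|>\sigma_j/16$. The check passes if there are at most $8^{-m}N_j$ flags.
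> 3. *Split.* Set $A_{j+1}=\{x\in A_j:\hat s_j(x)\le3\sigma_j/8\}$ and $\Omega_j=A_j\setminus A_{j+1}$. On $A_{j+1}$, let $g_{j+1}$ be $\hat f_j$ clipped to $[g_j-\sigma_j,g_j+\sigma_j]$.
>
> Set $\Omega_J=A_J$, and $\bar g=g_j$ on $\Omega_j$. The frame is *accepted* if all checks pass.

Rounding the point estimates changes only the constant in Lemma 1 and leaves countably many possible frames, so measurability causes no difficulty.

A trial uses at most $\sum_j(D+1)N_j\cdot C\sigma_j^{-\gamma}m\le C_1n\eta$ queries, for some $C_1\ge1$. The *first phase* takes an initial floor $\eta_0=2^{-J_0}$ such that
$$n\eta_0\sigma_j^\gamma\ge(J_0-j)^3\qquad(0\le j<J_0).\tag{2}$$
This ensures $N_j\ge1$ in all trials of depth at most $J_0$. The phase runs independent trials with floors $\eta_0,2\eta_0,4\eta_0,\dots$, as long as the floor is at most $1/(4C_1)$, and stops at the first accepted frame. If none is accepted, it returns the trivial frame.

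Let $\hat\eta$ be the floor returned and $n_0$ the number of queries used. Then $n_0\le\min(n/2,\,2C_1n\hat\eta)$.

**Proposition 1.** Under Assumptions 1 and 2 with $\beta>0$,
$$\mathbb E\hat\eta\le C(\eta_0+\eta_*),\qquad\mathbb E\Delta\le C(\eta_0+\eta_*+\Gamma),$$
where
$$\Gamma=\frac{J_0^4}{n\eta_0^2}\Big(\frac{KJ_0^3}{n\eta_0}\Big)^{(2-\gamma)/\beta}\ \text{ if }\gamma\le2,\qquad\Gamma=\frac{J_0^4}{n\eta_0^\gamma}\ \text{ if }\gamma>2 .$$
Moreover, there is a constant $C_2$ such that $\Gamma$ can be replaced by 0 when $\eta_0\ge C_2\eta_*$.

*Sketch of proof (full proof in Appendix A).* A first mistake at step $j$ costs $O(4^m\eta)$ per unit of volume. If the cells are small enough, such mistakes have probability $O(32^{-m})$, so the costs are summable without a logarithm. If the cells are too large, the check detects it, unless the mistakes occupy a volume $O(8^{-m}+1/N_j)$. The term $1/N_j$ produces $\Gamma$.

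## 4. Algorithm MC-Levels and a matching lower bound

### 4.1 The algorithm

Fix a frame, and ignore strata of measure zero. A *policy* on $\Omega_j$ is a pair of functions $\zeta=(g,p)$ with values in the box
$$B_j(x)=[\bar g(x)-\sigma_j,\ \bar g(x)+\sigma_j]\times[\sigma_j/4,\ \sigma_j].$$
Here $g$ is a control variate and $p$ is an unnormalized sampling density. Define
$$\ell_\zeta(x,y)=\frac{(y-g(x))^2}{p(x)}+p(x),\qquad e_j(\zeta)=\int_{\Omega_j}\frac{(f-g)^2+(s-p)^2}{p}.$$
Write $[\zeta]$ for the pointwise projection of a pair $\zeta$ onto $B_j$.

We use the following bound of Haussler (1995). A class of $[0,1]$-valued functions of pseudo-dimension at most $v$ contains, for any probability measure $P$ and $0<\rho\le1$, a $\rho$-net in $L_1(P)$ of size at most $e(v+1)(2e/\rho)^v$.

After centering and scaling, each coordinate of $\{[\zeta]:\zeta\in V_l\}$ is an affine space of dimension at most $D2^l$ composed with a fixed monotone map. Its pseudo-dimension is thus at most $D2^l$. So for all $l,i\ge0$ there is a set $G_{j,l,i}$ of at most $\exp(C2^l(i+1))$ policies with
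$$\min_{\zeta'\in G_{j,l,i}}\int_{\Omega_j}\|[\zeta]-\zeta'\|\le2^{-i}\sigma_j|\Omega_j|\qquad\text{for all }\zeta\in V_l.\tag{3}$$
Let $\pi_{1,j}=\sum_{l,i\ge0}2^{-l-i-2}\,\mathrm{Unif}(G_{j,l,i})$ and $\lambda_j=\sigma_j^\gamma/(2^{17}\kappa)$. Let $\psi$ denote clipping to $[-\frac12,\frac12]$.

> **MC-Levels.** Run the first phase and set $n_1=n-n_0$. In the *second phase*, for $t=1,\dots,n_1$:
>
> 1. Draw $\zeta_{t,j}\sim\pi_{t,j}$ for each $j$. These policies define $(g_t,p_t)$ on $\mathcal X$. Put $P_t=\int p_t\le1$.
> 2. Query $X_t\sim p_t/P_t$ and set $Z_t=\int g_t+P_t\,(Y_t-g_t(X_t))/p_t(X_t)$.
> 3. Let $\Omega_j$ be the stratum containing $X_t$. *Keep* the sample with probability $P_t\sigma_j/(4p_t(X_t))$. If it is kept, set
> $$\pi_{t+1,j}(\zeta)\propto\pi_{t,j}(\zeta)\Big(1+\psi\big(\tfrac{\lambda_j}{\sigma_j}(\ell_{\zeta_{t,j}}-\ell_\zeta)(X_t,Y_t)\big)\Big).$$
> All other weights stay unchanged.
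>
> Output $\hat\mu_n=n_1^{-1}\sum_tZ_t$.

The estimate is of the adaptive augmented inverse-propensity type used by Kato et al. (2020). The update borrows ideas from sequential aggregation (Audibert, 2009) and from robust mean estimation (Catoni, 2012).

### 4.2 Upper bound on the regret

**Proposition 2.** Under Assumptions 1 and 2 with $\beta>0$, MC-Levels is unbiased and
$$R_n\le\frac Cn(\eta_0+\eta_*+\Gamma).$$
As in Proposition 1, $\Gamma$ can be dropped when $\eta_0\ge C_2\eta_*$.

*Sketch of proof (full proof in Appendix B).* The conditional variance of $Z_t$ is at most $\Sigma^2+\sum_je_j(\zeta_{t,j})$. Where $\sigma_j\le\eta_*$, every policy is good enough. Where $\sigma_j>\eta_*$, it suffices to learn $z$ with accuracy $\sqrt{\sigma_j\eta_*}$. The cost of doing so decreases geometrically as $\sigma_j$ grows.

### 4.3 Lower bound

Like [CM], we place rare Bernoulli samples next to a region of constant noise. Because we allow any estimator, we must also recover the leading term $\Sigma^2/n$ with its exact constant.

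Let $\phi_0,\dots,\phi_L:\mathcal X\to[0,\frac12]$ be positive on disjoint sets, with $\int\phi_0=w_0>0$ and $\int\phi_i=w$ for $i\ge1$. Let $0<\sigma\le1$ and $q=\sigma^\gamma/2$. For $\theta\in[\frac14,\frac34]$ and $\omega\in\{0,1\}^L$, a query at $x$ returns
$$Y=\phi_0(x)B+\frac{\sigma}{\sqrt q}\sum_{i\ge1}\omega_i\phi_i(x)B',\qquad B\sim\mathrm{Ber}(\theta),\quad B'\sim\mathrm{Ber}(q).$$
Then
$$f=\theta\phi_0+\sigma\sqrt q\sum_{i\ge1}\omega_i\phi_i,\qquad s=\sqrt{\theta(1-\theta)}\,\phi_0+\sigma\sqrt{1-q}\sum_{i\ge1}\omega_i\phi_i.\tag{4}$$
The kurtosis of $B$ is at most $7/3$, and that of $B'$ is at most $1/q=2\sigma^{-\gamma}$. So Assumption 1 holds. For $\gamma\le2$ all samples lie in $[0,1]$.

**Proposition 3.** Draw $\theta$ with density $\pi(\theta)=4\cos^2(2\pi(\theta-\frac12))$ on $[\frac14,\frac34]$. Draw the $\omega_i$ independently from $\mathrm{Ber}(\chi)$, where $0\le\chi\le\frac12$. For any algorithm, let $T_i$ be the number of queries in $\{\phi_i>0\}$ and $t_i=\mathbb E[T_i\mid\omega_i=0]$. Put $U=n\sigma qw$ and $c_0=3w_0^2/16$. Then the regret averaged over the prior satisfies
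$$n^2\,\mathbb ER_n\ge-C_0+\sum_{i=1}^L\Big[\frac{c_0t_i}2+\frac\chi q\Big(\frac{U^2}2e^{-2qt_i}-2U\Big)\Big],\tag{5}$$
where $C_0$ is numerical. In particular, if $U\ge8$, one of these environments has
$$n^2R_n\ge\frac{c_0L}{8q}-C_0.\tag{6}$$

The proof is in Appendix C. The three terms in the bracket are the cost of exploring a cell, the cost of not knowing $\omega_i$, and the increase in the oracle's variance.

## 5. Best trade-off

### 5.1 Minimax rates

Define
$$r(\alpha)=\frac{\alpha}{d+(1+\gamma)\alpha}.$$
The following three theorems are proved in Appendix D. Infima are over all algorithms.

**Theorem 1.** For all $d\ge1$, $\alpha,M>0$ and $\gamma\in[0,4]$, and all large $n$,
$$c\,n^{-1-r(\alpha)}\le\inf\ \sup_{\mathcal H(\alpha,M)}R_n\le C\,n^{-1-r(\alpha)}.$$
The upper bound is attained by an unbiased estimate.

**Theorem 2.** For $K\ge2$ and $n\ge CK$,
$$\inf\ \sup_{\mathcal S_K}R_n\asymp\begin{cases}n^{-1}(K/n)^{1/(1+\gamma)}&\text{if }0<\gamma\le4,\\ Kn^{-2}\log(n/K)&\text{if }\gamma=0.\end{cases}$$

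For unknown smoothness, fix $\bar\alpha>0$, put $\bar r=r(\bar\alpha)$, and define
$$\tau(\alpha)=(1-\bar r)\Big(2+\frac{(2-\gamma)\alpha}{d+\gamma\alpha}\Big)-1.$$

**Theorem 3.**

(a) MC-Levels, tuned with $n,d,\gamma,\kappa,\bar\alpha$ only, satisfies for all $\alpha\le\bar\alpha$, all $M$ and all large $n$
$$\sup_{\mathcal H(\alpha,M)}R_n\le C\big(n^{-1-r(\alpha)}+(\log n)^C\,n^{-1-\tau(\alpha)}\big).$$

(b) Suppose a sequence of algorithms has worst-case regret $O(n^{-1-\bar r})$ on some class $\mathcal H(\bar\alpha,\bar M)$ with $\bar M>0$. Then for all $\alpha<\bar\alpha$ and $M>0$,
$$\sup_{\mathcal H(\alpha,M)}R_n=\Omega\big(n^{-1-r(\alpha)}+n^{-1-\tau(\alpha)}\big).$$

We now return to the criterion of [CM]. Suppose a rule draws $T_k$ uniform samples in a stratum of measure $w_k$, where a sample has standard deviation $s_k$. Its pseudo-risk is $L_n=\sum_kw_k^2s_k^2/T_k$. The following is proved in Appendix E.

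**Corollary 1.**

(a) On $\mathcal S_K$, the upper bounds of Theorem 2 also hold for $\mathbb EL_n-\Sigma^2/n$.

(b) Let $\alpha\le1$. For large $n$ there is an allocation rule on $K_n\asymp n^{d/(d+(1+\gamma)\alpha)}$ equal cubes such that $\mathbb EL_n-\Sigma^2/n\le Cn^{-1-r(\alpha)}$ on $\mathcal H(\alpha,M)$.

### 5.2 Discussion

**Comparison with [CM].** With $\gamma=0$, Corollary 1(b) improves the exponent of [CM] under their assumptions and for their criterion. It uses $n^{d/(d+\alpha)}$ strata instead of $n^{d/(d+3\alpha)}$.

The lower bound of [CM] does not exclude this. It uses Bernoulli laws whose parameter tends to zero, and so concerns a larger noise class than their upper bound. Theorem 1 with $\gamma=2$ shows that their exponent is the right one for $[0,1]$-valued samples.

For a fixed partition, the assumptions of [CM] give stratum laws that satisfy Assumption 1 with $\gamma=2$, after scaling. Corollary 1(a) then removes their factor $\sqrt{\log(nK)}$.

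**Knowledge of the smoothness.** By Theorem 3, adaptation is free at $\alpha$ if $\tau(\alpha)>r(\alpha)$, and costs a power of $n$ if $\tau(\alpha)<r(\alpha)$. Write $r=r(\alpha)$. Since $\alpha/(d+\gamma\alpha)=r/(1-r)$,
$$\tau(\alpha)>r(\alpha)\iff(1-\bar r)(2-\gamma r)>1-r^2.\tag{7}$$

- If $\bar\alpha\le d$, then $r\le\bar r\le1/(2+\gamma)$. The left side of the last inequality is then at least $(1+\gamma)(4+\gamma)/(2+\gamma)^2\ge1$. So *one algorithm is minimax, up to constants, for all $\alpha\le d$*. This includes the whole range considered in [CM].
- If $\gamma=0$ and $\bar\alpha>d$, then $2(1-\bar r)<1$, and $\tau(\alpha)<r(\alpha)$ for small $\alpha$. So the threshold $d$ is sharp.
- If $\gamma\ge\sqrt2$, in particular for bounded samples, adaptation is free for every $\bar\alpha$. Indeed $1-\bar r>\gamma/(1+\gamma)$, and
$$\gamma(2-\gamma r)-(1+\gamma)(1-r^2)=(1-(1+\gamma)r)(\gamma-1-r)>0 .$$

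## 6. Conclusion

The cost of learning the optimal allocation comes from the regions where the noise is almost zero. It depends on how many samples are needed to confirm that the noise is small there, which is what $\gamma$ measures. Three questions remain open.

- The nets in MC-Levels are exponentially large, and we make no claim of computational efficiency.
- When $\tau(\alpha)\le r(\alpha)$, the two parts of Theorem 3 differ by a logarithmic factor.
- The algorithm needs to know $\gamma$ and $\kappa$.

## References

- J.-Y. Audibert. Fast learning rates in statistical inference through aggregation. *Ann. Statist.* 37, 2009.
- B. Awerbuch and R. Kleinberg. Online linear optimization and adaptive routing. *J. Comput. System Sci.* 74, 2008.
- A. Carpentier and R. Munos. Finite-time analysis of stratified sampling for Monte Carlo. *NIPS*, 2011.
- [CM] A. Carpentier and R. Munos. Minimax number of strata for online stratified sampling given noisy samples. *ALT*, 2012. arXiv:1205.4095.
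- A. Carpentier and R. Munos. Toward optimal stratification for stratified Monte-Carlo integration. *ICML*, 2013.
- A. Carpentier, R. Munos and A. Antos. Adaptive strategy for stratified Monte Carlo sampling. *JMLR* 16, 2015.
- O. Catoni. Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. H. Poincaré Probab. Statist.* 48, 2012.
- P. Etoré and B. Jourdain. Adaptive optimal allocation in stratified sampling methods. *Methodol. Comput. Appl. Probab.* 12, 2010.
- R. Gill and B. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1, 1995.
- H. Hadiji. Polynomial cost of adaptation for X-armed bandits. *NeurIPS*, 2019.
- D. Haussler. Sphere packing numbers for subsets of the Boolean n-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory Ser. A* 69, 1995.
- M. Kato, T. Ishihara, J. Honda and Y. Narita. Efficient adaptive experimental design for average treatment effect estimation. arXiv:2002.05308, 2020.
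- J. Li and D. Simchi-Levi. Semiparametric efficiency in sequential experiments: characterization and design via average propensity. arXiv:2606.31190, 2026.
- A. Locatelli and A. Carpentier. Adaptivity to smoothness in X-armed bandits. *COLT*, 2018.
- O. Neopane, A. Ramdas and A. Singh. Logarithmic Neyman regret for adaptive estimation of the average treatment effect. arXiv:2411.14341, 2024.

## Appendix A. Proof of Proposition 1

Steps 1–3 concern a single trial of depth $J$, and $m=J-j$ throughout.

**Step 1: The defect in terms of first mistakes.** Let $E_j$ be the set of $x\in A_j\setminus\bigcup_{i<j}E_i$ with $\|\hat z_j(x)-z(x)\|>\sigma_j/8$. We claim that
$$s\le\sigma_j\quad\text{and}\quad|f-g_j|\le\sigma_j\qquad\text{on }A_j\setminus\textstyle\bigcup_{i<j}E_i.\tag{8}$$
This holds for $j=0$. Suppose it holds for $j$, and let $x\in A_{j+1}\setminus\bigcup_{i\le j}E_i$. Then $s(x)\le3\sigma_j/8+\sigma_j/8=\sigma_{j+1}$. Also $f(x)$ lies in the clipping interval, so $|f(x)-g_{j+1}(x)|\le\sigma_j/8$. This proves (8).

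For $j<J$, a point of $\Omega_j$ outside all the $E_i$ also has $s\ge3\sigma_j/8-\sigma_j/8=\sigma_j/4$. So every bad point lies in some $E_i$.

If $x\in E_i\cap\Omega_j$, then $j\ge i$ and $s(x)\le\sigma_i$. Moreover $|f(x)-g_j(x)|\le\sigma_i+\sum_{i'\ge i}\sigma_{i'}\le3\sigma_i$. Hence
$$\Delta\le\frac{11}\eta\sum_{j<J}\sigma_j^2|E_j|.\tag{9}$$

**Step 2: Steps with small enough cells.** Call step $j$ *resolved* if $N_i\ge K(\varepsilon\sigma_i)^{-u}$ for all $i\le j$. Call a cell $Q\in\mathcal P_{l_j}$ *spoiled* at step $j$ if, for some $i\le j$, $\|\hat z_i-z\|>\sigma_i/32$ somewhere on $Q\cap A_i$. We show by induction that at a resolved step each cell is spoiled with probability at most $2D\delta_j$.

Since $\gamma\le4$, we have $N_{j-1}<32N_j$. Both are powers of two, so $Q$ meets at most 16 cells of step $j-1$. Suppose none of them is spoiled, or that $j=0$. By (8), $s\le\sigma_j$ on $Q\cap A_j$. So with conditional probability at least $1-D\delta_j$, all node estimates are within $\varepsilon\sigma_j$ of $z$.

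In that case, take $\zeta\in V_{l_j}$ within $\varepsilon\sigma_j$ of $z$. On $Q\cap A_j$, Lemma 2 gives
$$\|\hat z_j-z\|=\Big\|\sum_a(\tilde z(x_a)-\zeta(x_a))L_a+\zeta-z\Big\|\le(4D+1)\varepsilon\sigma_j\le\frac{\sigma_j}{32}.$$
Thus $Q$ is spoiled with probability at most $16\cdot2D\delta_{j-1}+D\delta_j=2D\delta_j$, as claimed.

It follows that, at a resolved step,
$$\mathbb E|E_j|\le2D\delta_j\le32^{-m}.\tag{10}$$
A check point raises a flag only if its cell is spoiled or its own estimate fails. This has probability at most $3D\delta_j$. By Markov's inequality, the check fails with probability at most $3D\delta_j8^m=\frac34\,4^{-m}$. A trial whose steps are all resolved is therefore rejected with probability at most $1/4$.

The inequality $N_j\ge K(\varepsilon\sigma_j)^{-u}$ holds as soon as
$$n\eta\sigma_j^\beta\ge2K\varepsilon^{-u}m^3,\tag{11}$$
that is, $(\eta/\eta_*)^{1+\beta}\ge2\varepsilon^{-u}m^32^{-m\beta}$. Since $\beta>0$, there is a constant $C_2$ such that all steps are resolved when $\eta\ge C_2\eta_*$.

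**Step 3: Arbitrary steps.** Condition on everything up to the fit of step $j$. By (8) and Lemma 1, a check point in $E_j$ raises a flag with probability at least $1/2$. So the number of flags is binomial with parameters $N_j$ and $p\ge|E_j|/2$.

If $|E_j|\ge4\cdot8^{-m}$, passing requires at most $N_jp/2$ flags. By Chebyshev's inequality this has probability at most $8/(N_j|E_j|)$. In all cases,
$$\mathbb E\big[|E_j|\,\mathbb 1\{\text{accepted}\}\big]\le4\cdot8^{-m}+8/N_j.$$
In (9), use this bound for unresolved steps and (10) for resolved ones:
$$\mathbb E\big[\Delta\,\mathbb 1\{\text{accepted}\}\big]\le C\eta+\frac C{n\eta^2}\sum_{j\text{ unresolved}}m^3\sigma_j^{2-\gamma}.\tag{12}$$

**Step 4: Summing over trials.** Let $\eta'=\max(\eta_0,C_2\eta_*)$. The $(i+1)$-th trial with floor at least $\eta'$ has floor at most $2^{i+1}\eta'$, and by Step 2 it is run with probability at most $4^{-i}$. Also $\hat\eta$ is at most $8C_1$ times the last floor tried, or $8C_1\eta_0$ if no trial is run. Hence $\mathbb E\hat\eta\le C\eta'$.

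Whether a trial is run is independent of its outcome. So we may multiply (12) by the probability that the trial is run, and sum over trials. The floors tried add up to at most $2\hat\eta$, so the first terms contribute at most $C\,\mathbb E\hat\eta$.

If step $j$ is unresolved, (11) fails at some step $i\le j$. Therefore
$$\eta_0\le\sigma_j\le C\big(KJ_0^3/(n\eta_0)\big)^{1/\beta}.$$
Use the upper bound when $\gamma\le2$ and the lower bound when $\gamma>2$. The values of $\eta^{-2}$ sum to at most $2\eta_0^{-2}$, so the second terms of (12) contribute at most $C\Gamma$. They vanish when $\eta_0\ge C_2\eta_*$. ∎

## Appendix B. Proof of Proposition 2

We condition on the first phase. Steps 1 and 2 hold for any frame obtained with $n_0\le n/2$ queries, and for any countably supported priors $\pi_{1,j}$. Put $e_t=\sum_je_j(\zeta_{t,j})$ and $\bar e=n_1^{-1}\sum_t\mathbb Ee_t$.

**Step 1: The variance.** Given the past and $(g_t,p_t)$, the variable $Z_t$ has mean $\mu$. Its variance is at most
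$$P_t\int\frac{s^2+(f-g_t)^2}{p_t}=P_t(e_t+2\Sigma-P_t)=\Sigma^2+P_te_t-(P_t-\Sigma)^2\le\Sigma^2+e_t.\tag{13}$$
So $\hat\mu_n$ is unbiased. Martingale increments are orthogonal, hence
$$\mathbb E(\hat\mu_n-\mu)^2\le\frac{\Sigma^2+\bar e}{n_1}\le\frac{\Sigma^2}n+\frac2n\Big(\frac{n_0}n+\bar e\Big).\tag{14}$$

**Step 2: An oracle inequality in each stratum.** We show that for every policy $\zeta^*$ on $\Omega_j$,
$$\frac1{n_1}\sum_t\mathbb Ee_j(\zeta_{t,j})\le3e_j(\zeta^*)+C\Delta_j+\frac{C\sigma_j^{-\gamma}}{n}\log\frac1{\pi_{1,j}(\zeta^*)}.\tag{15}$$

Whatever policies are drawn, a kept point in $\Omega_j$ has sub-probability density $\sigma_j/4$. Accordingly, write
$$\langle F\rangle=\frac{\sigma_j}4\int_{\Omega_j}\mathbb E_{\nu_x}F(x,Y)\,dx,\qquad H_{\zeta,\zeta'}=\frac{\ell_\zeta-\ell_{\zeta'}}{\sigma_j}.$$
Since $\mathbb E_{\nu_x}\ell_\zeta=((f-g)^2+(s-p)^2)/p+2s$,
$$\langle H_{\zeta,\zeta'}\rangle=\tfrac14\big(e_j(\zeta)-e_j(\zeta')\big).$$

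Let $W=(y-\bar g(x))/\sigma_j$. On $B_j(x)$, the partial derivatives of $\ell$ in $g$ and $p$ are bounded by $8(1+|W|)$ and $16(1+|W|)^2$. Therefore
$$|H_{\zeta,\zeta'}|\le48(1+W^2)\frac{\|\zeta-\zeta'\|}{\sigma_j}\le96(1+W^2).$$
At good points, (1) gives $\mathbb E_{\nu_x}(1+W^2)^2\le13\kappa\sigma_j^{-\gamma}$. Also $\int_{\Omega_j}\|\zeta-\zeta'\|^2/\sigma_j\le2(e_j(\zeta)+e_j(\zeta'))$. So
$$\langle H_{\zeta,\zeta'}^2\mathbb 1_{\rm good}\rangle\le2^{14}\kappa\sigma_j^{-\gamma}\big(e_j(\zeta)+e_j(\zeta')\big),\qquad\langle|H_{\zeta,\zeta'}|\mathbb 1_{\rm bad}\rangle\le24\Delta_j.$$
For all real $x$, $\log(1+\psi(x))\ge x-\min(x^2,|x|)$. With our choice of $\lambda_j$, this yields
$$\big\langle\log(1+\psi(\lambda_jH_{\zeta,\zeta^*}))\big\rangle\ge\lambda_j\Big(\frac{e_j(\zeta)}8-\frac{3e_j(\zeta^*)}8-24\Delta_j\Big).\tag{16}$$

When a sample is kept in $\Omega_j$, the logarithm of the normalizing constant in the update is at most $\sum_\zeta\pi_{t,j}(\zeta)\psi(\lambda_jH_{\zeta_{t,j},\zeta})$. Given the rounds before $t$, the expected contribution of this quantity is
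$$\sum_{\zeta,\zeta'}\pi_{t,j}(\zeta)\pi_{t,j}(\zeta')\langle\psi(\lambda_jH_{\zeta',\zeta})\rangle=0,$$
because $\psi$ is odd and $H$ is antisymmetric.

So the expected increment of $\log\pi_{t,j}(\zeta^*)$ is at least the expectation of the right side of (16) at $\zeta=\zeta_{t,j}$. The increments sum to at most $\log(1/\pi_{1,j}(\zeta^*))$. This proves (15).

**Step 3: Choice of the comparator.** For any policy, the bad points contribute at most $C\Delta_j$ to $e_j$, and
$$e_j(\zeta)\le C\sigma_j|\Omega_j|+C\Delta_j.\tag{17}$$
Hence the strata with $j=J$ or $\sigma_j\le\eta_*$ contribute at most $C(\hat\eta+\eta_*+\Delta)$ to $\bar e$.

For any other stratum, put $\rho=\sqrt{\sigma_j\eta_*}$ and $i=\lceil\log_2(\sigma_j/\eta_*)\rceil$. Let $l$ be the least integer with $2^l\ge K\rho^{-u}$. Take $\zeta\in V_l$ within $\rho$ of $z$, and let $\zeta^*\in G_{j,l,i}$ be given by (3).

At good points $z(x)\in B_j(x)$, so $\|[\zeta]-z\|\le\rho$ there. Since $\|[\zeta]-\zeta^*\|\le2\sigma_j$,
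$$e_j(\zeta^*)\le\frac C{\sigma_j}\int_{\Omega_j}\big(\rho^2+\sigma_j\|[\zeta]-\zeta^*\|\big)+C\Delta_j\le C\eta_*|\Omega_j|+C\Delta_j.$$
Since $K/n=\eta_*^{1+\gamma+u}$, the last term of (15) is at most
$$\frac{C\sigma_j^{-\gamma}K\rho^{-u}(i+1)}n\le C\eta_*\Big(\frac{\eta_*}{\sigma_j}\Big)^{\gamma+u/2}\Big(1+\log\frac{\sigma_j}{\eta_*}\Big).$$
These terms sum to at most $C\eta_*$, because $\gamma+u/2>0$.

We conclude that $\bar e\le C(\hat\eta+\eta_*+\Delta)$. Insert this and $n_0\le2C_1n\hat\eta$ in (14), average over the first phase, and apply Proposition 1. ∎

## Appendix C. Proof of Proposition 3

**Step 1: Factorization.** Let $\mathcal D$ consist of the algorithm's random seed and all observations. Given the seed, there are finitely many transcripts. Their likelihood has the form $\Lambda(\theta)\prod_i\Lambda_i(\omega_i)$, so the parameters are independent given $\mathcal D$. By (4),
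$$\mathbb E(\hat\mu_n-\mu)^2\ge w_0^2\,\mathbb E\operatorname{Var}(\theta\mid\mathcal D)+\sigma^2qw^2\sum_i\mathbb E\operatorname{Var}(\omega_i\mid\mathcal D).$$

**Step 2: The leading term.** We use a weighted van Trees argument (see Gill and Levit, 1995). Let $v=\theta(1-\theta)$, $\hat\theta=\mathbb E[\theta\mid\mathcal D]$ and
$$S=\frac{\partial_\theta(\pi v\Lambda)}{\pi\Lambda}=\frac{(\pi v)'}\pi+\sum_{t:\,\phi_0(X_t)>0}(B_t-\theta).$$
Integration by parts gives $\mathbb E[(\hat\theta-\theta)S]=\mathbb Ev$. Given the parameters, the sum is a martingale. So $\mathbb ES^2=C_0+\mathbb E[vT_0]$, where $C_0=\int((\pi v)')^2/\pi<\infty$.

Expanding $\mathbb E(\hat\theta-\theta-S/n)^2\ge0$ gives
$$\mathbb E\operatorname{Var}(\theta\mid\mathcal D)\ge\frac{\mathbb Ev}n+\frac{\mathbb E[v(n-T_0)]-C_0}{n^2}\ge\frac{\mathbb Ev}n+\frac1{n^2}\Big(\frac3{32}\sum_{i\ge1}t_i-C_0\Big).$$
The last step uses $v\ge3/16$ and $\mathbb ET_i\ge t_i/2$.

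**Step 3: The hidden cells.** Let $\hat\omega_i=\mathbb E[\omega_i\mid\mathcal D]$. If $\omega_i=0$, all samples in $\{\phi_i>0\}$ are zero, and Bayes' rule gives $\hat\omega_i\ge\chi(1-q)^{T_i}$. By Jensen's inequality and $1-q\ge e^{-2q}$,
$$\mathbb E\operatorname{Var}(\omega_i\mid\mathcal D)=\mathbb E\big[\hat\omega_i\mathbb 1\{\omega_i=0\}\big]\ge\frac\chi2e^{-2qt_i}.$$

**Step 4: The oracle.** By (4) and $\Sigma\le1$, we have $\Sigma^2\le w_0^2v+2\sigma w\sum_i\omega_i$. Combining the four steps gives (5).

For (6), take $\chi=c_0/U^2$ and use $y+e^{-2y}\ge3/4$. Each bracket in (5) is then at least $\frac{c_0}q(\frac38-\frac2U)\ge\frac{c_0}{8q}$. ∎

## Appendix D. Proofs of Theorems 1–3

**Theorem 3(a), and the upper bound of Theorem 1.** Take $k=\lceil\bar\alpha\rceil-1$, and let $\eta_0$ be the power of two in $[n^{-\bar r},2n^{-\bar r})$. Since $(1+\gamma)\bar r<1$, the quantity $n\eta_0^{1+\gamma}$ grows like a power of $n$. So (2) holds for large $n$.

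On $\mathcal H(\alpha,M)$ with $\alpha\le\bar\alpha$, we have $\eta_0+\eta_*\le Cn^{-r(\alpha)}$. If $\gamma\le2$, then
$$\Gamma\le C(\log n)^C\,n\,(n\eta_0)^{-2-(2-\gamma)/\beta}\le C(\log n)^Cn^{-\tau(\alpha)}.$$
If $\gamma>2$, then $\Gamma\le C\eta_0$. Proposition 2 now gives Theorem 3(a).

For $\alpha=\bar\alpha$, condition (7) reduces to $(1+\gamma)r<1$, which is true. This gives the upper bound of Theorem 1.

**The lower bound of Theorem 1.** Fix nonzero, nonnegative smooth functions $\phi_0$ and $\phi$, compactly supported in $(0,\frac12)\times(0,1)^{d-1}$ and in $(0,1)^d$ respectively. For $1/h$ an even integer, cut $[\frac12,1]\times[0,1]^{d-1}$ into $L=h^{-d}/2$ cubes with lower corners $x_i$. Put
$$\phi_i(x)=\phi((x-x_i)/h),\qquad\sigma=h^\alpha.$$
If $\phi_0$ and $\phi$ are scaled by a small constant independent of $h$, then by (4) all these environments belong to $\mathcal H(\alpha,M)$.

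Here $U\asymp nh^{d+(1+\gamma)\alpha}$ and $L/q=h^{-d-\gamma\alpha}$. Choose $h\asymp n^{-1/(d+(1+\gamma)\alpha)}$ such that $U\ge8$. Then $L/q\asymp n^{1-r(\alpha)}$, and (6) gives the result.

**Theorem 3(b).** We hide one bump in a cell that is rarely visited, as Locatelli and Carpentier (2018) and Hadiji (2019) do for continuum-armed bandits.

Use the construction above, with $\phi_0$ small enough that the environments with $\omega=0$ also lie in $\mathcal H(\bar\alpha,\bar M)$. Put $N=n^{1-\bar r}$ and choose $h\asymp N^{-1/(d+\gamma\alpha)}$, so that $L/q\asymp N$.

The hypothesis and (5) with $\chi=0$ give $\sum_it_i=O(N)$. So some $i$ has $qt_i=O(1)$. Apply (5) again, with this bump alone and $\chi=1/2$. The value of $t_i$ does not change, because it is computed in the environments with no bump.

Now $\sigma\asymp N^{-\alpha/(d+\gamma\alpha)}$, and $U\asymp n\sigma/N$ tends to infinity because $\alpha<\bar\alpha$. Therefore
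$$\sup_{\mathcal H(\alpha,M)}R_n=\Omega\Big(\frac{U^2}{qn^2}\Big)=\Omega\Big(\frac{\sigma^{2-\gamma}}{N^2}\Big)=\Omega(n^{-1-\tau(\alpha)}).$$
The other term comes from Theorem 1.

**Theorem 2, lower bounds.** Let $\phi_1,\dots,\phi_L$ be one half of the indicators of $L=\lfloor K/2\rfloor$ strata. Let $\phi_0$ be one half of the indicator of the remaining strata. Then $w_0\ge1/4$ and $w=1/(2K)$.

If $\gamma>0$, take $\sigma=(32K/n)^{1/(1+\gamma)}$. Then $U=8$ and $L/q\asymp K(n/K)^{\gamma/(1+\gamma)}$, and we apply (6).

If $\gamma=0$, take $\sigma=1$, so that $q=1/2$ and $U=n/(4K)$. Take $\chi=1/U$. Each bracket in (5) equals
$$\frac{c_0t_i}2+Ue^{-t_i}-4\ \ge\ \frac{c_0}2\log U-4.$$
In both cases the additive constants are negligible when $n/K$ is large.

**Theorem 2, upper bounds.** Suppose $\gamma>0$. Take a dyadic $\eta_0\in[C'\eta_*,2C'\eta_*)$, where $C'\ge\max(1,C_2)$ and $C'2^{m\gamma}\ge m^3$ for all $m\ge1$. Then (2) holds, and Proposition 2 gives $R_n\le C\eta_*/n$.

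Suppose $\gamma=0$. We replace the first phase as follows. Take $\eta=2^{-J}\asymp K/n$. In each stratum, compute one point estimate $(\tilde f,\tilde s)$ with $\delta=\eta^2$. This costs $n_0\le CK\log(n/K)\le n/2$ queries. By Lemma 1 with $\sigma=s$, the error is at most $\varepsilon s$ with probability at least $1-\eta^2$. If $s=0$, the estimate is exact.

Assign the stratum to $\Omega_j$ for the largest $j\le J$ such that $\sigma_j\ge\min(1,3\tilde s/2)$. Let $\bar g$ be $\tilde f$ clipped to $[-1,1]$. If the estimate succeeds, all points of the stratum are good. So $\mathbb E\Delta\le6\eta$.

Let $\pi_{1,j}$ be uniform over the policies that are constant on each stratum, with values in a grid of mesh $\eta$ in $B_j$. Some such policy has $e_j\le C\eta|\Omega_j|+C\Delta_j$: round $z$ to the grid if $j<J$, and use (17) if $j=J$. The logarithms in (15) sum over $j$ to at most $2K\log(3/\eta)$. Hence (14) and (15) give $R_n\le CKn^{-2}\log(n/K)$. ∎

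## Appendix E. Proof of Corollary 1

**Step 1: From the second phase to the pseudo-risk.** Consider an environment that is constant on each of the strata $Q_1,\dots,Q_K$. Query each stratum once, then run the algorithm with budget $n-K$. Condition on the first phase.

Let $T_k$ be one plus the number of second-phase queries in $Q_k$. This is at most the true count. Put $a_k=w_ks_k$ and $b=\Sigma/n_1$. We show that
$$\mathbb E\sum_k\frac{a_k^2}{T_k}\le\frac{\Sigma^2+C\bar e}{n_1}+\frac{CK}{n_1^2}.\tag{18}$$

Let $q_{t,k}=\int_{Q_k}p_t/P_t$ and $S_k=\sum_tq_{t,k}$. Since $\sum_kT_k\ge n_1=\sum_kS_k$,
$$\sum_k\frac{a_k^2}{T_k}-\frac{\Sigma^2}{n_1}\le\sum_k\frac{(a_k-bT_k)^2}{T_k},\qquad\sum_k\frac{(a_k-bS_k)^2}{S_k}=\sum_k\frac{a_k^2}{S_k}-\frac{\Sigma^2}{n_1}.$$
By convexity, the Cauchy–Schwarz inequality and (13),
$$\sum_k\frac{a_k^2}{S_k}\le\frac1{n_1^2}\sum_{t,k}\frac{a_k^2}{q_{t,k}}\le\frac1{n_1^2}\sum_tP_t\int\frac{s^2}{p_t}\le\frac1{n_1^2}\sum_t(\Sigma^2+e_t).$$
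So it suffices to prove, for each $k$ (we drop the index),
$$\mathbb E\frac{(a-bT)^2}T\le C\,\mathbb E\frac{(a-bS)^2}S+Cb^2.\tag{19}$$

Because $p_t\in[\sigma_j/4,\sigma_j]$ on $\Omega_j$, there is a number $\bar q$, determined by the frame, with $\bar q/4\le q_t\le4\bar q$ for all $t$. Put $\bar S=n_1\bar q$. Then $T-1$ stochastically dominates $\mathrm{Bin}(n_1,\bar q/4)$, and $T-1-S$ is a sum of martingale increments. Hence
$$\mathbb E[1/T]\le4/\bar S,\qquad\mathbb P(T<\bar S/8)\le e^{-\bar S/32},\qquad\mathbb E(T-1-S)^2\le4\bar S.$$

If $a\ge8b\bar S$, then $(a-bS)^2/S\ge a^2/(16\bar S)$. The left side of (19) is at most $a^2\mathbb E[1/T]+b^2\mathbb ET\le5a^2/\bar S+b^2$, so (19) holds.

If $a<8b\bar S$, the event $\{T<\bar S/8\}$ contributes at most $64b^2\bar S^2e^{-\bar S/32}\le Cb^2$. On its complement, $T\ge\max(1,\bar S/8,S/32)$. There we use
$$(a-bT)^2\le3(a-bS)^2+3b^2(T-1-S)^2+3b^2,$$
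and (19) follows. This proves (18).

Up to constants, (18) differs from (14) by $O(K/n^2)$. Reducing the budget to $n-K$ also costs $O(K/n^2)$. This proves part (a).

**Step 2: Cubic strata.** Take dyadic cubes of side $h$ with $h^\alpha\asymp n^{-r(\alpha)}$, so that $K_n=h^{-d}$. Answer each query at $x$ by sampling uniformly in the cube containing $x$. This defines a piecewise constant environment $z'=(f',s')$, with $\sup\|z'-z\|\le Ch^\alpha$.

The distance from $z'$ to $V_l$ is at most $C2^{-l\alpha/d}$ when $2^l\le K_n$, and it is zero for larger $l$. So Assumption 2 holds with $u=d/\alpha$ and a constant in place of $K$.

The fourth central moments of the new environment are at most $C(s'+h^\alpha)^{4-\gamma}$. Halve the samples, so that $|f'|,s'\le1$. Then (1) holds, with a larger $\kappa$, for all $\sigma\ge\eta_0\asymp h^\alpha$. These are the only values of $\sigma$ used in Appendices A and B.

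The proof of the upper bound of Theorem 1, with (18) in place of (14), therefore gives
$$\mathbb EL_n\le\frac{(\int s')^2}n+Cn^{-1-r(\alpha)}+\frac{CK_n}{n^2}.$$
Finally, $\int s'\le\Sigma+Ch^\alpha$ and $K_n/n\asymp n^{-(1+\gamma)r(\alpha)}$. This proves part (b). ∎
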